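\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\EE}{E}

\title{Randomized Hitting on Expanders with Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the randomized hitting property of expander
random walks due to Hązła and Holenstein (STACS, 2015). It consists of a
textbook norm estimate and one induction based on Pascal's rule, and it
never looks at the joint distribution of the gaps between the sampled
steps.

Next, we derive both of their expander concentration bounds, including
the one with the optimal constant, from a single application of Markov's
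inequality.
\end{abstract}

\section{Introduction}

\paragraph*{Motivation and previous work}
Let $W$ be a set of vertices of density $\mu$ in a $\lambda$-expander.
By the hitting property \cite{AKS87,Kah95,AFWZ95}, a random walk is in
$W$ at $m$ prescribed steps with probability at most $(\mu+\lambda)^m$.
By the expander Chernoff bound of Gillman \cite{Gil98}, the fraction of
steps spent in $W$ is concentrated around $\mu$. The second fact is
usually proved with exponential moments, see \cite{Lez98,LP04,Hea08} and,
for a recent short proof of the additive form, \cite{Kac26}.

Impagliazzo and Kabanets \cite{IK10} asked whether optimal concentration
can be deduced from hitting instead. Hązła and Holenstein \cite{HH15}
showed that it can. Their key result is that if the $m$ steps are chosen
at random and $m$ is not too large, then $\mu+\lambda$ improves to
$\mu(1+\epsilon)$.

The work in their proof lies in averaging a product over the gaps between
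the chosen steps, which are dependent. They do it by coupling the gaps
with independent variables. Such averages were later treated by Rao and
Regev \cite{RR17}, who expand the product and count, and by Saks,
Srinivasan and Valieva \cite{SSV26}, who use negative association. We
compare these arguments with ours in Section~\ref{sec:connection}.

\paragraph*{Our contributions}
We prove the randomized hitting property (Theorem~\ref{thm:hitting})
without forming this product. The idea is to pay for the correlations by
\emph{making the walk longer}: the $m$-th binomial moment of the number
of visits in $\ell$ steps is at most the value that the formula for
independent samples gives at length $\ell+\kappa(m-1)$, where $\kappa$
depends only on $\lambda$ and $\mu$ (Lemma~\ref{lem:moment}). In this
form the statement follows by a direct induction on $m$.

The same lemma gives a tail bound (Theorem~\ref{thm:tail}) that contains
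both expander concentration bounds of \cite{HH15}. Thus we obtain their
Theorems 4.1, 4.2 and 4.3 for the full range of parameters.\footnote{
Numbers refer to the arXiv version. The general criterion stated there as
Theorem 3.2 is Markov's inequality for an $m$-th power and leaves nothing
to shorten. The results on polynomials and subgraph counts are separate,
and we do not treat them.}
None of these proofs depends on a cited result.

\paragraph*{Notation}
We write $[\ell]:=\{1,\ldots,\ell\}$ and let $\binom{[\ell]}{m}$ be the
family of its $m$-element subsets. An arrow
$M\leftarrow\binom{[\ell]}{m}$ means that $M$ is uniform and independent
of everything else.

For real $y$ we put $\binom{y}{m}:=y(y-1)\cdots(y-m+1)/m!$. For $m\ge1$
this is nonnegative and increasing on $y\ge m-1$. Pascal's rule
$\binom{y}{m}=\binom{y+1}{m+1}-\binom{y}{m+1}$ is a polynomial identity,
so it holds for all real $y$.

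\section{Random Walks on Expanders}

\paragraph*{Overview and our results}
The following setting is fixed throughout. Let $G$ be a regular
undirected graph with vertex set $V$ and (symmetric) transition matrix
$A$. We assume that $G$ is a $\lambda$-expander for some
$\lambda\in[0,1)$, i.e., on the vectors orthogonal to the constants all
eigenvalues of $A$ lie in $[-\lambda,\lambda]$. Let
$r=(v_1,v_2,\ldots)$ be a random walk on $G$ with $v_1$ uniform. Let
$W\subseteq V$ have density $\mu:=|W|/|V|\in(0,1)$, and let $S$ be the
number of $i\in[\ell]$ with $v_i\in W$.\footnote{For $\lambda=1$ or
$\mu\in\{0,1\}$ the statements of \cite{HH15}, where they apply, are
trivial.}

Our main goal is:

\begin{theorem}[{\cite[Theorem 4.1]{HH15}}]\label{thm:hitting}
If $\epsilon\ge0$, $m\le\ell/2$ and
$\frac{\lambda}{1-\lambda}\,m\le\frac{\epsilon\mu\ell}{2}$, then
\begin{align*}
\Pr_{r,\;M\leftarrow\binom{[\ell]}{m}}
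\big[\forall i\in M: v_i\in W\big]\le\big(\mu(1+\epsilon)\big)^m\;.
\end{align*}
\end{theorem}

The left-hand side equals $\EE_r\big[\binom Sm\big]/\binom{\ell}{m}$. For
independent samples the numerator would be $\mu^m\binom{\ell}{m}$. To
state the bound for a walk, set
\begin{align*}
a_d:=\frac{1-\mu}{\mu}\,\lambda^d\;,\qquad
\kappa:=\sum_{d\ge1}a_d=\frac{1-\mu}{\mu}\cdot\frac{\lambda}{1-\lambda}\;.
\end{align*}

\begin{lemma}\label{lem:moment}
For all $1\le m\le\ell$,
\begin{align*}
\EE_r\left[\binom Sm\right]\le\mu^m\binom{\ell+\kappa(m-1)}{m}\;.
\end{align*}
\end{lemma}

A second consequence of the lemma is an upper tail bound:

\begin{theorem}\label{thm:tail}
For every $\epsilon\ge0$,
\begin{align*}
\Pr_r\big[S\ge\mu\ell(1+\epsilon)\big]\le
\exp\Big(-\frac{1-\lambda}{1+\lambda}\cdot\frac{\mu}{1-\mu}\cdot
\frac{\epsilon^2\ell}{2(1+\epsilon)}\Big)\;.
\end{align*}
\end{theorem}

We prove Lemma~\ref{lem:moment} and Theorem~\ref{thm:hitting} right away.
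Theorem~\ref{thm:tail} is the subject of Section~\ref{sec:tail}, and
Section~\ref{sec:optimality} shows that $\kappa$ cannot be decreased.

\paragraph*{Proofs}
Let $P$ be the projection of $\mathbb{R}^V$ that sets the coordinates
outside $W$ to zero. We scale the Euclidean norm as
$\|f\|:=\big(|W|\sum_u f(u)^2\big)^{1/2}$, which does not affect operator
norms. With this scaling the uniform distribution $\pi$ on $V$ has
$\|P\pi\|=\mu$, and by Cauchy--Schwarz
\begin{align}\label{eq:cs}
\Big|\sum_{u} f(u)\Big|\le\|f\|
\qquad\text{if $f$ is supported on $W$.}
\end{align}
Expansion is used only through the standard estimate behind the ordinary
hitting property (see \cite[Chapter 4]{Vad12}), whose proof we recall.

\begin{claim}\label{cl:norm}
If $f$ is supported on $W$ and $d\ge1$, then
$\|PA^df\|\le\mu(1+a_d)\|f\|$.
\end{claim}

\begin{proof}
Let $Jf:=\big(\sum_u f(u)\big)\pi$ be the projection onto the constants
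and write $A^d=(1-\lambda^d)J+R$. The symmetric matrix $R$ multiplies the
constants by $\lambda^d$ and agrees with $A^d$ on their orthogonal
complement, so $\|PRf\|\le\lambda^d\|f\|$. By (\ref{eq:cs}),
$\|PJf\|\le\mu\|f\|$. Finally,
$(1-\lambda^d)\mu+\lambda^d=\mu(1+a_d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
For $1\le m\le\ell$ define a vector supported on $W$ by
\begin{align*}
f_{m,\ell}(u):=\sum_{M\in\binom{[\ell]}{m}}
\Pr_r\big[v_{\max M}=u\ \text{ and }\ \forall i\in M: v_i\in W\big]\;.
\end{align*}
Its entries add up to $\EE_r\big[\binom Sm\big]$. By (\ref{eq:cs}) it
suffices to show
\begin{align}\label{eq:ind}
\|f_{m,\ell}\|\le\mu^m\binom{\ell+\kappa(m-1)}{m}\;.
\end{align}
We use induction on $m$, for all $\ell\ge m$ at once. For $m=1$ we have
$f_{1,\ell}=\ell P\pi$, and both sides equal $\mu\ell$.

Now let $\ell\ge m+1$. An $(m+1)$-subset of $[\ell]$ can be written in
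exactly one way as $M\cup\{d+\max M\}$ with $1\le d\le\ell-m$ and
$M\in\binom{[\ell-d]}{m}$. Hence, by the Markov property,
\begin{align*}
f_{m+1,\ell}=\sum_{d=1}^{\ell-m}PA^d f_{m,\ell-d}\;.
\end{align*}
Put $x:=\ell+\kappa(m-1)$, so that $x-d\ge m$ throughout the sum.
Claim~\ref{cl:norm} and (\ref{eq:ind}) give the first inequality in
\begin{align}\label{eq:step}
\frac{\|f_{m+1,\ell}\|}{\mu^{m+1}}
\le\sum_{d=1}^{\ell-m}(1+a_d)\binom{x-d}{m}
\le\binom{x}{m+1}+\kappa\binom{x-1}{m}
\le\binom{x+\kappa}{m+1}\;.
\end{align}
For the second, the terms $\binom{x-d}{m}$ telescope by Pascal's rule to
$\binom{x}{m+1}-\binom{x-\ell+m}{m+1}\le\binom{x}{m+1}$, and each $a_d$
is multiplied by at most $\binom{x-1}{m}$. The third, after division by
$\binom{x}{m+1}$, reads
$1+(m+1)\frac{\kappa}{x}\le\prod_{i=0}^{m}\big(1+\frac{\kappa}{x-i}\big)$,
which holds since every factor is at least $1+\frac{\kappa}{x}$. As
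$x+\kappa=\ell+\kappa m$, this is (\ref{eq:ind}) for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
The case $m=0$ is trivial. Otherwise, dividing the bound of
Lemma~\ref{lem:moment} by $\binom{\ell}{m}$ shows that the probability is
at most
\begin{align*}
\mu^m\prod_{i=0}^{m-1}\Big(1+\frac{\kappa(m-1)}{\ell-i}\Big)
\le\mu^m\Big(1+\frac{2\kappa m}{\ell}\Big)^m
\le\mu^m(1+\epsilon)^m\;,
\end{align*}
where the two inequalities use the two assumptions on $m$ in turn.
\end{proof}

\subsection{Concentration with the optimal constant}
\label{sec:tail}

As in \cite{SSS95} and \cite{HH15}, we apply Markov's inequality to
$\binom Sm$ for a suitable $m$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Set
\begin{align*}
\Delta:=\epsilon\mu\ell\;,\qquad s:=\mu\ell+\Delta\;,\qquad
\sigma:=1-\mu+2\mu\kappa=(1-\mu)\frac{1+\lambda}{1-\lambda}\;.
\end{align*}
The claimed bound is $\exp\big(-\frac{\Delta^2}{2\sigma s}\big)$. It is
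trivial unless $\Delta>0$ and $s\le\ell$, and then
$\Delta=s-\mu\ell\le(1-\mu)s\le\sigma s$. So
$m:=\lceil\Delta/\sigma\rceil$ satisfies $0\le m-1<s\le\ell$, and
Lemma~\ref{lem:moment} gives
\begin{align*}
\Pr_r[S\ge s]\le\frac{\EE_r\big[\binom Sm\big]}{\binom sm}
\le\prod_{i=0}^{m-1}\frac{\mu\big(\ell+\kappa(m-1)-i\big)}{s-i}
=\prod_{i=0}^{m-1}\Big(1-\frac{g_i}{s-i}\Big)\;,
\end{align*}
where $g_i:=\Delta-\mu\kappa(m-1)-(1-\mu)i\ge\Delta-\sigma(m-1)>0$.
Therefore the $i$-th factor lies between $0$ and $\exp(-g_i/s)$. It
remains to add up an arithmetic progression:
\[
\sum_{i=0}^{m-1}g_i=m\Big(\Delta-\frac{\sigma(m-1)}{2}\Big)
\ge\frac{m\Delta}{2}\ge\frac{\Delta^2}{2\sigma}\;.\qedhere
\]
\end{proof}

The two bounds of Hązła and Holenstein follow with room to spare:

\begin{corollary}[{\cite[Theorems 4.2 and 4.3]{HH15}}]
Let $q:=\Pr_r[S\ge\mu\ell(1+\epsilon)]$.
\begin{enumerate}
\item For $\epsilon\in[0,\frac45]$ we have
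$\displaystyle
q\le2\exp\Big(-\frac{(1-\lambda)\epsilon^2\mu\ell}{18}\Big)$.
\item For $\epsilon\in[0,\frac12]$ and $c_\mu:=\frac{\mu}{1-\mu}$ we have
\begin{align*}
q\le2\exp\Big(-\frac{1-\lambda}{1+\lambda}\cdot\frac{\mu}{1-\mu}\cdot
\frac{\epsilon^2\ell}{2}+c_\mu\epsilon^3\ln(1/\epsilon)\,\ell\Big)\;,
\end{align*}
where the last term is read as $0$ for $\epsilon=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:tail}, together with
$2(1+\lambda)(1-\mu)(1+\epsilon)\le\frac{36}{5}<18$ for the first item,
and with $\frac{1}{1+\epsilon}\ge1-\epsilon$ and
$\frac12\le\ln(1/\epsilon)$ for the second.
\end{proof}

In particular, the leading factors $2$ and the logarithm in the error
term can be dropped. We do not claim the leading term of the exponent as
new: as noted in \cite{HH15}, it can also be extracted from \cite{LP04}.

\subsection{Optimality}
\label{sec:optimality}

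Take the usual extremal example $A=\lambda I+(1-\lambda)J$, as in
\cite{LP04,HH15}. Two steps at distance $d$ both lie in $W$ with
probability exactly $\mu^2(1+a_d)$. So, for fixed $\lambda,\mu$ and
$\ell\to\infty$,
\begin{align*}
\mu^{-2}\EE_r\left[\binom S2\right]
=\sum_{d=1}^{\ell-1}(\ell-d)(1+a_d)=\binom{\ell}{2}+\kappa\ell-O(1)\;.
\end{align*}
Since $\binom{\ell+\kappa'}{2}=\binom{\ell}{2}+\kappa'\ell+O(1)$,
Lemma~\ref{lem:moment} becomes false if $\kappa$ is replaced by any
$\kappa'<\kappa$.

\subsection{Connection to \cite{HH15}, \cite{RR17} and \cite{SSV26}}
\label{sec:connection}

All three papers begin by fixing the set $M$. In our setting this leads
to a bound such as $\mu^m\prod_{i=2}^m(1+a_{d_i})$, where
$d_2,\ldots,d_m$ are the distances between consecutive elements of $M$.
Each paper then needs a separate argument to average over $M$.

Hązła and Holenstein construct independent variables $e_i\le d_i$ by a
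recursive coupling with a truncation parameter. For the optimal constant
they prove a second hitting theorem, tune that parameter and estimate an
integral.

Rao and Regev expand the product into $2^{m-1}$ terms and sum each one by
means of an injection. Their Lemma 4.2 bounds the same binomial moment as
our Lemma~\ref{lem:moment}, by a sum of $m$ terms, and is the closest
earlier statement we know of. As stated it does not imply
Theorem~\ref{thm:hitting}, because for $\lambda=0$ it gives
$(\mu\ell)^m/m!$ in place of $\mu^m\binom{\ell}{m}$. One can, however,
recover the theorem from their proof by omitting its last estimate and
comparing binomial coefficients term by term.

Saks, Srinivasan and Valieva show that the gaps are negatively
associated. They rely on a theorem of Joag-Dev and Proschan \cite{JP83}
about independent log-concave variables conditioned on their sum. Both
\cite{RR17} and \cite{SSV26} also cover time-dependent $[0,1]$-valued
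functions, which we do not consider.

We share with these works the use of binomial moments and a spectral
estimate of the kind in Claim~\ref{cl:norm}. The difference is that we
sum over $M$ before taking norms and let the length grow in the induction
hypothesis. Only one gap is then visible at a time, and both the bound
for fixed $M$ and the averaging argument are replaced by the
line~(\ref{eq:step}).

\end{document}
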